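\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2cm]{geometry}
\setlist[enumerate,1]{label=\upshape(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\maxR}{\mathrm{maxR}}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\title{The error term in the anti-Ramsey theorem of\\ Erd\H{o}s, Simonovits and S\'os}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s, Simonovits and S\'os proved that the anti-Ramsey number of a graph $H$ is within $o(n^2)$ of the extremal number of the graphs obtained from $H$ by deleting one edge. If one of these graphs is bipartite, then the error term swallows the main term. We show that the anti-Ramsey density of any graph or hypergraph is at most the running average of the corresponding extremal densities. It follows that, for graphs, the two functions have the same order of magnitude whenever the extremal number has order $n^\alpha$ with $\alpha>1$. We also show that their difference, which is $O(n)$ for many classes of graphs, can be $\Omega(n^{3/2})$. Finally, we improve the lower bound of Axenovich and Iverson for colourings with no rainbow and no monochromatic $K_4$.
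\end{abstract}

\section{Introduction}

A subgraph of an edge-coloured graph is \emph{rainbow} if no two of its edges share a colour. The \emph{anti-Ramsey number} $\ar(n,H)$ is the largest number of colours in an edge-colouring of $K_n$ with no rainbow copy of $H$. For a family $\mc F$ of graphs, the \emph{extremal number} $\ex(n,\mc F)$ is the largest number of edges in an $n$-vertex graph containing no member of $\mc F$. The same definitions apply to $r$-uniform hypergraphs, or \emph{$r$-graphs}. Put
\[
H^-:=\{H\sm e: e\in E(H)\},
\]
where $H\sm e$ keeps all vertices of $H$.

One way to avoid a rainbow $H$ is to colour an $H^-$-free graph rainbow and to spend one further colour on all remaining edges. The founding theorem of the area, from 1975, says that this is nearly optimal.

\begin{theorem}[Erd\H{o}s, Simonovits and S\'os~\cite{ESS}]\label{th:ESS}
For every $r$-graph $H$ with at least two edges and all $n\ge v(H)$,
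\[
\ex(n,H^-)+1\le \ar(n,H)\le \ex(n,H^-)+o(n^r).
\]
\end{theorem}

For graphs, this determines $\ar(n,H)$ asymptotically unless $H^-$ has a bipartite member. In that case, called \emph{degenerate}, we have $\ex(n,H^-)=o(n^2)$, and the theorem does not even give the exponent of $\ar(n,H)$. The aim of this paper is to determine how far apart the two functions can be.

\subsection{Background}

The error term in Theorem~\ref{th:ESS} has been improved one class at a time. The lower bound is exact for cliques~\cite{ESS,MN}, and exact values are known for doubly edge-critical graphs~\cite{JP}. Jiang~\cite{Jiang} proved that
\begin{equation}\label{eq:linear}
\ar(n,H)=\ex(n,H^-)+O(n)
\end{equation}
if every edge of $H$ meets a vertex of degree two. Axenovich and Jiang~\cite{AJ} obtained~\eqref{eq:linear} for $K_{2,t}$, and Montellano-Ballesteros~\cite{MB} obtained it for $K_4\sm e$. For $K_{s,t}$ with $s\le t$, Krop and York~\cite{KY} gave the bound $O(n^{2-1/s})$. More recently, Liu and Song~\cite{LS} reduced the error term for hypergraph expansions.

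If $H$ has at most one cycle, then $\ar(n,H)=O(n)$; see~\cite{SS}. For the other graphs, the results above answer special cases of the following two questions. We are not aware of a previous general answer to either.

\begin{problem}\label{prob:main}
Let $H$ be a graph with at least two cycles.
\begin{enumerate}
\item Do $\ar(n,H)$ and $\ex(n,H^-)$ have the same order of magnitude?
\item Does~\eqref{eq:linear} hold?
\end{enumerate}
\end{problem}

Our approach comes from the work of Lo, Markstr\"om, Mubayi, Staden, Stein and Weber~\cite{LMMSSW} on \emph{star-colourings}, in which every colour class is a star. They bound the number of colours by deleting a vertex which is the centre of few stars. In their treatment of $K_4\sm e$, they also note that summing the number of stars over all centres counts each single-edge star twice and each other star once. We apply this count, as an inequality, to arbitrary colourings and at every step of the deletion process. Tracking the colours lost with a vertex is an older device in anti-Ramsey theory, and the averaging is in the spirit of Katona, Nemetz and Simonovits~\cite{KNS}.

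\subsection{Results}

For a family $\mc H$ of $r$-graphs, let $\ar(n,\mc H)$ be the largest number of colours when no member of $\mc H$ may be rainbow, and let $\mc H^-:=\bigcup_{H\in\mc H}H^-$. Members of $\mc H$ are always assumed to have at least two edges. Our main result has no error term and no further hypothesis.

\begin{theorem}\label{th:average}
For every family $\mc H$ of $r$-graphs and all $n\ge r\ge2$,
\[
\frac{\ar(n,\mc H)}{\binom nr}\le\frac1{n-r+1}\sum_{k=r}^n\frac{\ex(k,\mc H^-)}{\binom kr}.
\]
\end{theorem}

So upper bounds on extremal numbers pass to anti-Ramsey numbers, second-order terms included.

\begin{corollary}\label{cor:second}
Let $\mc H$ be a family of $r$-graphs, let $\pi,c\ge0$ and let $r-1<\alpha\le r$. If $\ex(n,\mc H^-)\le\pi\binom nr+(c+o(1))n^\alpha$, then
\[
\ar(n,\mc H)\le\pi\binom nr+\Big(\frac{c}{\alpha-r+1}+o(1)\Big)n^\alpha.
\]
\end{corollary}

The case $\alpha=r$, $c=0$ gives back Theorem~\ref{th:ESS}. For graphs we obtain the following answer to Problem~\ref{prob:main}(i).

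\begin{theorem}\label{th:graphs}
Let $H$ be a graph with at least two cycles, and put $\alpha:=\limsup_{n\to\infty}\log_n\ex(n,H^-)$. Then $\alpha>1$ and the following hold.
\begin{enumerate}
\item If $\ex(n,H^-)=\Theta(n^\alpha)$, then $\ar(n,H)=\Theta(n^\alpha)$.
\item $\liminf_{n\to\infty}\ar(n,H)/\ex(n,H^-)\le1/(\alpha-1)$.
\item $\ar(n,H)=O(\ex(n,H^-)\log n)$.
\end{enumerate}
\end{theorem}

Thus the two functions always have the same exponent. We do not remove the logarithm in~(iii) for all $n$ when $\ex(n,H^-)$ grows irregularly.

The next corollary illustrates the theorem. Here $Q_3$ is the $3$-dimensional cube.

\begin{corollary}\label{cor:examples}
We have $\ar(n,K_{t,t})=O(n^{2-1/(t-1)})$ for all $t\ge3$. Moreover,
\[
\ar(n,K_{3,3})=\Theta(n^{3/2}),\quad \ar(n,K_{4,4})=\Theta(n^{5/3})\quad\text{and}\quad\ar(n,Q_3)=\Theta(n^{3/2}).
\]
\end{corollary}

Our second main result shows that the loss of a constant factor in Corollary~\ref{cor:second} is unavoidable, and that the answer to Problem~\ref{prob:main}(ii) is negative.

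\begin{theorem}\label{th:gap}\hfill
\begin{enumerate}
\item There is a finite family $\mc F$ of bipartite graphs, each with at least two cycles, such that $\ar(n,\mc F)\ge1.001\,\ex(n,\mc F^-)$ for all large $n$.
\item There is a graph $H$ with $\ar(n,H)-\ex(n,H^-)=\Omega(n^{3/2})$.
\end{enumerate}
\end{theorem}

Finally, we consider colourings in which monochromatic cliques are forbidden as well. Let $\maxR(n,K_m,K_4)$ be the largest number of colours in an edge-colouring of $K_n$ with no monochromatic $K_m$ and no rainbow $K_4$. Axenovich and Iverson~\cite{AI} singled out the case $m=4$ as an open problem and gave a lower bound of order $n\log n$. Jungi\'c, Kaiser and Kr\'al'~\cite{JKK} proved the upper bound $n^{3/2}\sqrt{2m}$ and asked about improving the lower bound. We do not determine this function, but we show that it exceeds $n(\log n)^C$ for every constant $C$ and large $n$.

\begin{theorem}\label{th:K4}
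For all $m\ge4$ and $n\ge8$, we have $\maxR(n,K_m,K_4)\ge n\,2^{\sqrt{\log_2n}-4}$.
\end{theorem}

\subsection{Organisation and notation}

Section~\ref{sec:prelim} collects the facts about extremal numbers that we use, and Section~\ref{sec:lower} describes the colourings behind Theorem~\ref{th:gap}. In Section~\ref{sec:average} we prove Theorems~\ref{th:average} and~\ref{th:graphs} and the two corollaries; this section does not depend on Section~\ref{sec:lower}. Theorems~\ref{th:gap} and~\ref{th:K4} are proved in Sections~\ref{sec:gap} and~\ref{sec:K4}. Section~\ref{sec:conclude} lists some open problems.

Script letters such as $\ms G$ denote edge-coloured complete graphs or $r$-graphs, and $C(\ms G)$ is the set of colours used. An edge is \emph{uniquely coloured} in $\ms G$ if no other edge of $\ms G$ has its colour. In a graph, $d(y)$ is the degree of $y$ and $N(y,z)$ is the set of common neighbours of $y$ and $z$.

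\section{Preliminaries}\label{sec:prelim}

The survey~\cite{FS} gives further information on the following bounds.

\begin{theorem}\label{th:known}\hfill
\begin{enumerate}
\item {\rm(\cite{Brown,ERS})} $\ex(n,C_4)=(\frac12+o(1))n^{3/2}$ and $\ex(n,K_{3,3})=\Theta(n^{5/3})$.
\item {\rm(\cite{KST})} $\ex(n,K_{t,t})=o(n^2)$ for every $t$.
\item {\rm(\cite{Erdos,FW})} $\ex(n,K_{t,t}\sm e)=O(n^{2-1/(t-1)})$ for every $t\ge3$.
\item {\rm(\cite{ES})} $\ex(n,Q_3\sm e)=O(n^{3/2})$.
\item {\rm(See~\cite{FS})} $\ex(n,\{C_3,\dots,C_g\})=\Omega(n^{1+1/g})$ for every $g\ge3$.
\end{enumerate}
\end{theorem}

We also need the theorem of Erd\H{o}s and Stone and the stability theorem of Erd\H{o}s and Simonovits.

\begin{theorem}[\cite{ErdosStone,Sim}]\label{th:stab}
Let $H$ have chromatic number three. Then $\ex(n,H)=(\frac14+o(1))n^2$, and every $H$-free graph with $n$ vertices and at least $n^2/4$ edges can be made bipartite by deleting $o(n^2)$ edges.
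\end{theorem}

The next lemma is immediate for connected graphs, but members of $H^-$ may be disconnected.

\begin{lemma}\label{lm:mono}
Let $\mc F$ be a finite family of graphs, each with at least one edge. There is a constant $C$ such that $\ex(k,\mc F)/k\le2\,\ex(n,\mc F)/n+C$ whenever $1\le k\le n$.
\end{lemma}

\begin{proof}
Let $C:=\sum_{F\in\mc F}v(F)$, and let $G$ be $\mc F$-free with $k$ vertices and $\ex(k,\mc F)$ edges. We may assume that $e(G)>Ck$. Each $F\in\mc F$ has a component $F'$ whose copies in $G$ can all be destroyed by deleting at most $v(F)$ vertices, since otherwise we could embed the components of $F$ one after another. Delete all these vertices. The remaining graph $G'$ has at least $e(G)-Ck>0$ edges and contains none of the $F'$. In particular, each $F'$ has an edge. So $\lfloor n/k\rfloor$ disjoint copies of $G'$, together with isolated vertices, form an $\mc F$-free graph on $n$ vertices. It has at least $\frac n{2k}(e(G)-Ck)$ edges.
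\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section and in Section~\ref{sec:gap}, we fix
\[
s:=10\quad\text{and}\quad\varphi(n):=\tfrac12\sqrt s\,n^{3/2}.
\]

\subsection{The blow-up colouring}

Given a graph $B$, let $B[s]$ be obtained by replacing each vertex with an independent set of size $s$, called a \emph{cluster}, and each edge with a copy of $K_{s,s}$. A graph is \emph{flat} if it is isomorphic to a subgraph of $B[s]$ for some $C_4$-free graph $B$. For such $B$ we have the following property.
\begin{itemize}
\item[($\ast$)] If two vertices of $B[s]$ lie in different clusters, then their common neighbours all lie in one cluster. So two vertices with more than $s$ common neighbours share a cluster.
\end{itemize}

\noindent\textbf{The colouring $\ms B_n$.}
Take a $C_4$-free graph $B$ with $\lfloor n/s\rfloor$ vertices and as many edges as possible, and place $B[s]$ in $K_n$. For each edge of $B$, colour the corresponding $K_{s,s}$ with exactly $s^2-1$ new colours. Give every other edge of $K_n$ the colour $0$. By Theorem~\ref{th:known}(i),
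\begin{equation}\label{eq:count}
|C(\ms B_n)|=(s^2-1)\big(\tfrac12+o(1)\big)(n/s)^{3/2}=\big(\tfrac{99}{100}+o(1)\big)\varphi(n).
\end{equation}

\noindent\textbf{The family $\mc F$.}
Let $\mc J$ be the finite family of bipartite graphs on at most $200$ vertices which are not flat. Let $\mc F$ consist of the following bipartite graphs:
\begin{itemize}
\item for each $J\in\mc J$, the disjoint union $2J$ of two copies of $J$;
\item the graph $D$, obtained from $K_{s,s}$ with classes $X$ and $Y$ by adding $s+2$ vertices joined to all of $X$, and another $s+2$ vertices joined to all of $Y$;
\item the graph $S$, obtained from $s$ disjoint stars with $s+2$ leaves each by adding a vertex $v^*$ joined to all the leaves.
\end{itemize}
Every $J\in\mc J$ contains a $C_4$, so every member of $\mc F$ has at least two cycles.

\begin{lemma}\label{lm:lower1}
The colouring $\ms B_n$ contains no rainbow member of $\mc F$ and no rainbow $K_{s+2,s+2}$.
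\end{lemma}

\begin{proof}
A rainbow subgraph has at most one edge of colour $0$, and all its other edges lie in $B[s]$. In a rainbow $2J$, one of the two copies of $J$ would therefore be flat. In a rainbow $S$, property~($\ast$) would put $v^*$ and the $s$ star centres in one cluster. In a rainbow $K_{s+2,s+2}$, it would put a whole class in one cluster. None of this is possible.

In a rainbow $D$, property~($\ast$) shows that $X$ and $Y$ are clusters. Some edge between them does not have colour $0$, so they are adjacent in $B$. But then the $s^2$ edges between $X$ and $Y$ carry only $s^2-1$ colours.
\end{proof}

\subsection{A single forbidden graph}

Let $F_1,\dots,F_q$ be vertex-disjoint graphs obtained from the members of $\mc F$ by adding, to each, a matching of size $2s+4$ on new vertices. Fix a bipartition $X_i,Y_i$ of each $F_i$. We choose the labels so that $F_1$ comes from $S$ and $v^*\in X_1$. Let $Z$ be a set of $2s+4$ further vertices. We call the sets
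\[
Z,\ X_1,\ Y_1,\ X_2,\ Y_2,\ \dots,\ X_q,\ Y_q
\]
\emph{layers}, and arrange them cyclically in this order. Let $H^*$ be obtained from $F_1\cup\dots\cup F_q$ by adding all edges between every two consecutive layers, except for the pairs $X_i,Y_i$. We say that the completed pairs are \emph{joined}. Since the number of layers is odd, $H^*$ has chromatic number three.

\begin{lemma}\label{lm:lower2}
We have $\ar(n,H^*)\ge\lfloor n^2/4\rfloor+(\frac{99}{100}+o(1))\varphi(n/2)$.
\end{lemma}

\begin{proof}
Split $V(K_n)$ into parts $V_1,V_2$ of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. Use $\ms B_{\lceil n/2\rceil}$ inside $V_1$, use colour $0$ inside $V_2$, and give each edge between the parts a colour of its own. By~\eqref{eq:count}, there are enough colours.

Suppose that there is a rainbow $H^*$. At most one of its edges lies inside $V_2$. Call a layer \emph{low} if it has at least two vertices in $V_2$, and consider two joined layers. At least one of them is low, as otherwise $V_1$ contains a rainbow $K_{s+2,s+2}$. The other one then lies entirely in $V_1$, as otherwise two edges lie in $V_2$. Finally, the low one has at most $s+1$ vertices in $V_1$, again because there is no rainbow $K_{s+2,s+2}$.

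Every layer is joined to some layer. So every layer either lies in $V_1$, or is low and has at most $s+1$ vertices in $V_1$. The number of layers is odd, so two consecutive layers are of the same kind. They are not joined, and hence they are $X_i$ and $Y_i$ for some $i$. If both lie in $V_1$, then we contradict Lemma~\ref{lm:lower1}. If both are low, then at least $(2s+4)-2(s+1)=2$ edges of the matching in $F_i$ lie inside $V_2$, which is also a contradiction.
\end{proof}

\section{Uniquely coloured edges: proof of Theorems~\ref{th:average} and~\ref{th:graphs}}\label{sec:average}

The following lemma bounds the number of colours in any colouring by the number of uniquely coloured edges in its restrictions.

\begin{lemma}\label{lm:unique}
Let $n\ge r\ge2$, and let $\ms G$ be an edge-coloured complete $r$-graph on $n$ vertices. Suppose that, for all $r\le k\le n$ and every set $W$ of $k$ vertices, at most $u_k$ edges are uniquely coloured in $\ms G[W]$. Then
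\[
\frac{|C(\ms G)|}{\binom n{r-1}}\le\sum_{k=r}^n\frac{u_k}{r\binom kr}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=r$, then $|C(\ms G)|=1\le u_r$, as required. So let $n>r$.

Call a vertex a \emph{centre} of a colour if it lies in every edge of that colour, and let $\circledast(v)$ be the number of colours with centre $v$. A colour used on just one edge has $r$ centres, and any other colour has at most $r-1$. Hence
\[
\sum_v\circledast(v)\le(r-1)|C(\ms G)|+u_n.
\]
Choose $v$ with $\circledast(v)$ as small as possible. The colours which disappear when $v$ is deleted are exactly those with centre $v$, so
\[
|C(\ms G-v)|=|C(\ms G)|-\circledast(v)\ge\frac{(n-r+1)|C(\ms G)|-u_n}{n}.
\]
Divide by $\binom{n-1}{r-1}$ and use $n\binom{n-1}{r-1}=(n-r+1)\binom n{r-1}=r\binom nr$. This gives
\[
\frac{|C(\ms G)|}{\binom n{r-1}}\le\frac{|C(\ms G-v)|}{\binom{n-1}{r-1}}+\frac{u_n}{r\binom nr},
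\]
and the induction hypothesis for $\ms G-v$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:average}]
Let $\ms G$ have $n$ vertices and no rainbow member of $\mc H$, and let $W$ be a set of $k$ vertices. Suppose that the uniquely coloured edges of $\ms G[W]$ contain a copy of $H\sm e$ with $H\in\mc H$. The missing edge $e$ also lies inside $W$, so its colour is not on any edge of this copy. We obtain a rainbow $H$, a contradiction. Thus Lemma~\ref{lm:unique} applies with $u_k=\ex(k,\mc H^-)$, and the theorem follows since $\binom n{r-1}/r=\binom nr/(n-r+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:second}]
As $\alpha-r>-1$, we have
\[
\sum_{k=r}^n\frac{(c+o(1))k^\alpha}{\binom kr}=\Big(\frac{c}{\alpha-r+1}+o(1)\Big)r!\,n^{\alpha-r+1}.
\]
Substitute this into Theorem~\ref{th:average}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:graphs}]
Write $f(k):=\ex(k,H^-)$. Every member of $H^-$ contains a cycle, so $f(n)=\Omega(n^{1+1/v(H)})$ by Theorem~\ref{th:known}(v). Hence $\alpha>1$. Part~(i) follows from Corollary~\ref{cor:second} and the lower bound in Theorem~\ref{th:ESS}. For the other parts, note that Theorem~\ref{th:average} with $r=2$ reads
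\begin{equation}\label{eq:r2}
\ar(n,H)\le n\sum_{k=2}^n\frac{f(k)}{k(k-1)}.
\end{equation}

Let $1<\beta<\alpha$. The sequence $f(n)/n^\beta$ is unbounded, so there are infinitely many $n$ such that $f(k)\le(k/n)^\beta f(n)$ for all $k\le n$. For these $n$, inequality~\eqref{eq:r2} gives $\ar(n,H)\le(1+o(1))f(n)/(\beta-1)$. Letting $\beta\to\alpha$ proves~(ii).

Finally, \eqref{eq:r2} and Lemma~\ref{lm:mono} give $\ar(n,H)\le(2f(n)+Cn)(1+\ln n)$. This proves~(iii), as $f(n)$ is superlinear.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
The upper bounds follow from Corollary~\ref{cor:second} and Theorem~\ref{th:known}(iii) and~(iv). For the lower bounds, note that $K_{3,3}\sm e$ and $Q_3\sm e$ contain $C_4$, while $K_{4,4}\sm e$ contains $K_{3,3}$. Now apply Theorems~\ref{th:ESS} and~\ref{th:known}(i).
\end{proof}

\section{A superlinear gap: proof of Theorem~\ref{th:gap}}\label{sec:gap}

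\subsection{Proof ideas}

The colouring $\ms B_n$ gains $s^2-1$ colours from each pair of adjacent clusters. An $\mc F^-$-free graph looks locally like a subgraph of a blow-up. Since it avoids $D\sm e$, it has at most $s^2-2$ edges between two full clusters. It could escape this restriction by using smaller clusters, but that costs more than it saves. The next lemma makes this precise.

\begin{lemma}\label{lm:upper}
Let $G$ be an $\mc F^-$-free graph on $n$ vertices. Then
\begin{enumerate}
\item every vertex set $W$ meets at most $n\sqrt{s|W|}+O(n)$ edges;
\item $e(G)\le(\frac{84}{85}+o(1))\varphi(n)$.
\end{enumerate}
\end{lemma}

We first derive the theorem. To pass from $\mc F$ to $H^*$, we show that a dense $(H^*)^-$-free graph is nearly bipartite, and that essentially only one of its two parts contains edges.

\subsection{Proof of Theorem~\ref{th:gap}}

\begin{proof}[Proof of Theorem~\ref{th:gap} using Lemma~\ref{lm:upper}]
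Since $\frac{99}{100}>1.001\cdot\frac{84}{85}$, part~(i) follows from~\eqref{eq:count} and Lemmas~\ref{lm:lower1} and~\ref{lm:upper}(ii).

For~(ii), take $H:=H^*$ and $h:=v(H)$. Fix $0<\eps<1/(20h)$ and let $n$ be large. Let $G$ be an $H^-$-free graph on $n$ vertices, and put $\sigma(G):=e(G)-v(G)^2/4$. We will show that
\begin{equation}\label{eq:goal}
\sigma(G)\le\big(\tfrac{84}{85}+O(\sqrt\eps)\big)\varphi(n/2),
\end{equation}
where the implied constant depends only on $H$. For small $\eps$, this and Lemma~\ref{lm:lower2} prove~(ii).

We may assume that $\sigma(G)\ge0$. Deleting a vertex of degree less than $(\frac12-\eps)k$ from a $k$-vertex graph increases $\sigma$ by at least $\eps k-\frac14$. By Theorem~\ref{th:stab}, such deletions must stop while at least $n/2$ vertices remain. As $\varphi$ is increasing, we may thus assume that $G$ has minimum degree at least $(\frac12-\eps)n$.

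Let $U_1,U_2$ be the parts of a maximum cut. By Theorem~\ref{th:stab}, there are $o(n^2)$ edges inside the parts. Since $\sigma(G)\ge0$, both parts have size $(\frac12+o(1))n$, and only $o(n^2)$ pairs between them are non-adjacent. Call a vertex \emph{bad} if it has at least $\eps n$ neighbours in its own part.

\begin{claim}
There are fewer than $M:=\lceil4h/\eps^2\rceil$ bad vertices.
\end{claim}

\begin{proof}[Proof of claim]
As the cut is maximum, a bad vertex has at least $\eps n$ neighbours in each part. So its neighbourhood spans at least $\eps^2n^2/2$ edges. Given $M$ bad vertices, their neighbourhoods span at least $2hn^2$ edges, counted with multiplicity. Hence at least $hn^2/M$ edges lie in $h$ or more of these neighbourhoods. So the common neighbourhood of some $h$ vertices spans $\Omega(n^2)$ edges, and it contains $K_{h,h}$ by Theorem~\ref{th:known}(ii). Then $G\supseteq K_{h,h,h}\supseteq H$, a contradiction.
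\end{proof}

Let $V_j$ be the set of vertices in $U_j$ which are not bad. Then
\begin{equation}\label{eq:sigma}
\sigma(G)\le e(G[V_1])+e(G[V_2])+O(n).
\end{equation}
Each vertex of $V_j$ has at most $3\eps n$ non-neighbours in $V_{3-j}$. So any $h$ vertices of one part have at least $n/4$ common neighbours in the other. We can therefore embed vertices of $H$ greedily, making each new vertex adjacent to all vertices already placed in the opposite part.

Say that $V_j$ is \emph{dense} if it spans more than $hn$ edges. We claim that $G[V_j]$ is then $\mc F^-$-free. Otherwise, it contains $F\sm e$ for some $F\in\mc F$. Any $h$ vertices meet at most $hn$ edges, so we can add disjoint edges one at a time to obtain a copy of $F_i\sm e$ in $V_j$, for some $i$. The other $2q-1$ layers form a path. Embed them greedily and alternately in $V_{3-j}$ and $V_j$, starting and ending in $V_{3-j}$. This gives a copy of $H\sm e$, a contradiction. By Lemma~\ref{lm:upper}(ii), it follows that, dense or not,
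\begin{equation}\label{eq:part}
e(G[V_j])\le\big(\tfrac{84}{85}+o(1)\big)\varphi(n/2).
\end{equation}

If one of the parts is not dense, then~\eqref{eq:sigma} and~\eqref{eq:part} give~\eqref{eq:goal}. So suppose that both are dense. Take a star with $|Z|$ leaves in $G[V_2]$, and let $W\subseteq V_1$ be the common neighbourhood of its vertices. Then $|V_1\sm W|\le3\eps hn$.

Suppose that $W$ spans more than $hn$ edges. Then $G[W]$ has a subgraph of minimum degree at least $h$, and so it contains the forest $F_1-v^*$. Map $v^*$ to the centre of the star and $Z$ to its leaves. Embed the remaining layers greedily, with $X_2,\dots,X_q$ in $V_2$ and $Y_2,\dots,Y_q$ in $V_1$. This gives a copy of $H$, a contradiction.

So $W$ spans at most $hn$ edges. Applying Lemma~\ref{lm:upper}(i) to the set $V_1\sm W$ in $G[V_1]$, we find that $e(G[V_1])=O(\sqrt\eps\,n^{3/2})$. Together with~\eqref{eq:sigma} and~\eqref{eq:part}, this proves~\eqref{eq:goal}.
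\end{proof}

\subsection{Proof of Lemma~\ref{lm:upper}}

\begin{proof}[Proof of Lemma~\ref{lm:upper}]
For each $J\in\mc J$, the graph $G$ is $2J$-free. So deleting the vertices of one copy of $J$ destroys all copies. After deleting $O(1)$ vertices, and hence $O(n)$ edges, we may assume that
\begin{equation}\label{eq:flat}
\text{every bipartite subgraph of $G$ on at most $200$ vertices is flat.}
\end{equation}
Every subgraph to which we apply~\eqref{eq:flat} will have at most $122$ vertices. When we speak of its clusters, we refer to a fixed embedding into some $B[s]$ with $B$ being $C_4$-free.

A \emph{block} is a set of $s$ vertices with at least $100$ common neighbours in $G$. To \emph{pin} a block in a subgraph, we add $s+1$ of these common neighbours, not used before, and their edges to the block. By~($\ast$), a pinned block is a whole cluster. If two distinct blocks intersected, then pinning both would contradict~\eqref{eq:flat}. So the blocks are pairwise disjoint.

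An ordered pair $(y,z)$ of vertices has \emph{type I} if $y=z$ or $|N(y,z)|>s$. It has \emph{type II} if $y\ne z$, $|N(y,z)|=s$ and $N(y,z)$ is not a block.

\begin{claim}\label{cl:types}
Each vertex $y$ is the first vertex of $O(1)$ pairs of type I and $O(d(y))$ pairs of type II.
\end{claim}

\begin{proof}[Proof of claim]
We use the following observation. Suppose that each of $t$ vertices $z$ is assigned a set $S_z\subseteq N(y,z)$ of size at most $s+1$. The digraph with arcs from $z$ to the vertices of $S_z$ has outdegrees at most $s+1$. So there is a set $I$ of at least $t/(2s+3)$ of these vertices which is disjoint from $\bigcup_{z\in I}S_z$. The edges from $y$ and $z$ to $S_z$, for $z\in I$, then form a bipartite graph.

If $s(2s+3)$ vertices $z\neq y$ satisfy $|N(y,z)|>s$, we apply this with $|S_z|=s+1$ and $|I|=s$. By~\eqref{eq:flat} and~($\ast$), the $s+1$ vertices of $I\cup\{y\}$ share a cluster, a contradiction.

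For pairs of type II, put $S_z:=N(y,z)$. These sets are not blocks, so each of them arises from fewer than $100$ vertices $z$. It thus suffices to show that each neighbour $x$ of $y$ lies in fewer than $(s+1)(2s+3)$ distinct sets $S_z$. If not, then the observation gives a set $I$ of size $s+1$ whose sets $S_z$ are distinct and all contain $x$. Apply~\eqref{eq:flat}. At least two vertices $z,z'\in I$ lie outside the cluster of $y$. By~($\ast$), both $S_z$ and $S_{z'}$ lie in the cluster of $x$. This is impossible, since $|S_z\cup S_{z'}|>s$.
\end{proof}

By Claim~\ref{cl:types},
\[
\sum_xd(x)^2=\sum_{y,z}|N(y,z)|\le sn^2+O(e(G)).
\]
The Cauchy--Schwarz inequality now gives first $e(G)=O(n^{3/2})$ and then part~(i).

We turn to~(ii). Form $G'$ from $G$ by deleting the $O(n)$ edges inside blocks, and by adding all edges between any two blocks which are connected by at least one edge. Edges at vertices outside the blocks are unchanged, and $e(G')=O(n^{3/2})$. Write $d'$ and $N'$ for degrees and common neighbourhoods in $G'$. Give each vertex $x$ the weight $w(x):=1/s$ if it lies in a block, and $w(x):=1/(s-1)$ otherwise. The weight of a set is the sum of the weights of its vertices.

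\begin{claim}\label{cl:weight}
If $(y,z)$ does not have type I, then $|N'(y,z)|\le s$. If it does not have type II either, then $w(N'(y,z))\le1$.
\end{claim}

\begin{proof}[Proof of claim]
Put $W:=N'(y,z)$. Suppose first that neither $y$ nor $z$ lies in a block, or that $W$ meets no block. Then $W\subseteq N(y,z)$, so $|W|\le s$. If $w(W)>1$, then $|W|=s$ and $W$ is not a block, so $(y,z)$ has type II.

In the remaining case we may assume that $y$ lies in a block and that some $x\in W$ lies in a block. Write $[u]$ for the block containing a vertex $u$, or for $\{u\}$ if there is none. It suffices to show that $W\subseteq[x]$, so suppose that $x'\in W\sm[x]$. We have $[y]\ne[z]$, since $(y,z)$ does not have type I. As $G'$ has no edges inside blocks, the four sets $[y],[z],[x],[x']$ are disjoint. Choose an edge of $G$ between each of $[y],[z]$ and each of $[x],[x']$, and pin those of the four sets which are blocks. The resulting graph is bipartite, and hence flat. Each of the four sets lies in one cluster, and $[y]$ and $[x]$ are whole clusters. So the clusters of $[y]$ and $[z]$ are distinct, and they have two common neighbours in $B$. This contradicts the fact that $B$ is $C_4$-free.
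\end{proof}

A pair $(y,z)$ of type I has $w(N'(y,z))\le d'(y)$. So Claims~\ref{cl:types} and~\ref{cl:weight} give
\[
\sum_xw(x)d'(x)^2=\sum_{y,z}w(N'(y,z))\le n^2+O(n^{3/2}).
\]
Let $\theta n$ be the number of vertices outside the blocks. Then $\sum_x1/w(x)=(s-\theta)n$, and the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:up}
e(G')\le\big(\tfrac12+o(1)\big)\sqrt{s-\theta}\,n^{3/2}\le\Big(1-\frac\theta{2s}+o(1)\Big)\varphi(n).
\end{equation}

On the other hand, $G$ has at most $s^2-2$ edges between any two blocks. Indeed, two blocks with at least $s^2-1$ edges between them, together with $s+2$ further common neighbours of each, would contain a member of $D^-$. So $G'$ gains at least two edges for each pair of blocks connected by an edge. By part~(i), at least $e(G)-2\sqrt\theta\,\varphi(n)-O(n)$ edges of $G$ run between distinct blocks. Hence
\begin{equation}\label{eq:down}
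e(G')\ge e(G)+\frac2{s^2}\big(e(G)-2\sqrt\theta\,\varphi(n)\big)-O(n).
\end{equation}
Combining~\eqref{eq:up} and~\eqref{eq:down}, and maximising over $\sqrt\theta$, we obtain
\[
\Big(1+\frac2{s^2}\Big)\frac{e(G)}{\varphi(n)}\le1+\frac{4\sqrt\theta}{s^2}-\frac\theta{2s}+o(1)\le1+\frac8{s^3}+o(1).
\]
For $s=10$, this says that $e(G)/\varphi(n)\le\frac{1.008}{1.02}+o(1)=\frac{84}{85}+o(1)$.
\end{proof}

\section{$K_4$: proof of Theorem~\ref{th:K4}}\label{sec:K4}

Like the modified colourings of~\cite{LMMSSW}, our colouring consists of a sparse rainbow graph on top of a colouring with few colours. Jungi\'c, Kaiser and Kr\'al'~\cite{JKK} suggested taking the incidence graph of a projective plane as the rainbow graph. We use a matrix version of point--line incidence instead.

We also need the standard \emph{first-difference colouring} of a set of binary strings of equal length. It colours a pair by the first coordinate in which the two strings differ. Each of its colour classes is bipartite. It has no rainbow triangle, since the first coordinate in which three strings do not all agree is the colour of two of their pairs.

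\begin{lemma}\label{lm:matrix}
For every $j\ge1$, the complete graph on $n_j:=2^{j^2+j+1}$ vertices has an edge-colouring with at least $2^{j-1}n_j$ colours, no monochromatic $K_4$ and no rainbow $K_4$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be disjoint copies of $\mathbb F_2^j\times\mathbb F_2^{j\times j}$. View their elements as binary strings in which the vector comes before the matrix. Use the first-difference colouring on $B$, with colours $1,\dots,j+j^2$. Use it on $A$ as well, but with a disjoint set of colours. For $a=(x,P)\in A$ and $b=(y,Q)\in B$, put
\[
M(a,b):=P+Q+yx^{\mathsf T}.
\]
If $M(a,b)=0$, then give $ab$ a colour of its own. Otherwise, colour $ab$ by the index $i\in\{1,\dots,j\}$ of the first non-zero row of $M(a,b)$.

For each $a$ and $y$ there is exactly one $Q$ with $M(a,b)=0$. So there are at least $2^j|A|=2^{j-1}n_j$ colours. A monochromatic clique has at most two vertices in each of $A$ and $B$, and the colours inside $A$ appear nowhere else. So there is no monochromatic $K_4$.

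Neither side contains a rainbow triangle. Thus a rainbow $K_4$ would consist of vertices $a=(x,P)$ and $a'=(x',P')$ in $A$, and $b=(y,Q)$ and $b'=(y',Q')$ in $B$. Put $R:=(y+y')(x+x')^{\mathsf T}$. Then
\begin{equation}\label{eq:five}
M(a,b)+M(a,b')+M(a',b)+M(a',b')+R=0.
\end{equation}
If $R\ne0$, then the index of its first non-zero row is the first coordinate in which $y$ and $y'$ differ, which is the colour of $bb'$.

Suppose that the five matrices in~\eqref{eq:five} are not all zero, and let $i$ be least such that one of them has a non-zero $i$th row. By~\eqref{eq:five}, at least two of them do. So two of the edges $ab,ab',a'b,a'b',bb'$ have colour $i$, a contradiction.

Hence all five matrices are zero. As $R=0$, we have $x=x'$ or $y=y'$. In the first case, $M(a,b)=M(a',b)$ gives $a=a'$. In the second, $M(a,b)=M(a,b')$ gives $b=b'$. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:K4}]
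Let $j$ be largest with $n_j\le n$. Then $(j+2)^2>\log_2n$. Partition $V(K_n)$ into $\lfloor n/n_j\rfloor$ parts of size $n_j$ and some singletons. Colour the large parts as in Lemma~\ref{lm:matrix}, with disjoint sets of colours. Label the parts by distinct binary strings, and colour the edges between parts by the first-difference colouring of their labels, using new colours.

The new colour classes are bipartite, so there is no monochromatic $K_4$. A $K_4$ which meets more than one part has either three vertices in different parts, or two vertices in one part and a third outside it. In both cases it contains a triangle which is not rainbow. The number of colours is at least
\[
\lfloor n/n_j\rfloor\,2^{j-1}n_j\ge2^{j-2}n\ge n\,2^{\sqrt{\log_2n}-4}.\qedhere
\]
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclude}

\subsection{The gap between the two functions}

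By~\eqref{eq:r2}, the ratio $\ar(n,H)/\ex(n,H^-)$ can only be large if $\ex(k,H^-)/k$ grows very slowly over a long range of values $k\le n$.

\begin{problem}
Is $\ar(n,H)=O(\ex(n,H^-))$ for every graph $H$ with at least two cycles, without any assumption on the growth of $\ex(n,H^-)$?
\end{problem}

Theorem~\ref{th:gap}(i) needs a family of graphs, and the graph in Theorem~\ref{th:gap}(ii) is not degenerate. This leaves the following question.

\begin{problem}
Is there a single bipartite graph $H$ with at least two cycles for which $\ar(n,H)/\ex(n,H^-)$ does not tend to $1$?
\end{problem}

\subsection{Rainbow and monochromatic cliques}

Lemma~\ref{lm:unique} applies to any class of colourings which is closed under deleting vertices. So to prove that $\maxR(n,K_m,K_4)=O(n^\alpha)$ for some $\alpha>1$, it is enough to bound the number of uniquely coloured edges by $O(n^\alpha)$.

\begin{problem}
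Is $\maxR(n,K_m,K_4)=n^{1+o(1)}$ for every fixed $m$?
\end{problem}

\end{document}
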